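\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On bounded optimality gaps in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Ata and Gurvich (2012) states that a multiclass queue with
$n$ servers in the Halfin--Whitt regime has a nonpreemptive tracking policy
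whose discounted holding cost is within $C\log^k n$ of the optimal preemptive
cost. We give a short and elementary proof of this theorem, which shows
moreover that the gap is bounded in $n$. In general no smaller order is
possible. The proof uses the Bellman equation of the queue itself and one
Lyapunov function. It needs no diffusion approximation, elliptic regularity
theory or strong approximation.
\end{abstract}

\noindent\emph{AMS subject classifications.} 60K25, 90B36, 90C40.

\noindent\emph{Key words and phrases.} Multiclass queues, many servers,
Halfin--Whitt regime, optimality gaps, tracking policies, Lyapunov functions.

\section{Introduction}\label{sec:intro}

When several classes of jobs share a large pool of servers, the system manager
must decide which class to serve each time a server becomes free. This decision
is commonly studied in the regime of Halfin and Whitt \cite{HW}, where the
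number of servers $n$ grows and the offered load stays within $O(\sqrt n)$ of
$n$. Queue lengths and holding costs are then of order $\sqrt n$. A policy is
judged by its optimality gap, the amount by which its cost exceeds the optimal
cost.

Harrison and Zeevi \cite{HZ} analyzed the limiting diffusion control problem
for such a system. Atar, Mandelbaum and Reiman \cite{AMR} proved that policies
built from its HJB equation have a gap of $o(\sqrt n)$, and Atar \cite{Atar}
extended this to several server pools. Our point of departure is the paper of
Ata and Gurvich \cite{AG}. Their main theorem states that, for linear holding
costs, a suitable nonpreemptive \emph{tracking policy} has a gap of at most
$C\log^k n$, even against preemptive policies. Their argument attaches to each
$n$ a Brownian control problem with a controlled diffusion coefficient. It calls
for a classical solution of a fully nonlinear HJB equation, $C^{2,\alpha}$
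estimates with explicit dependence on $n$, a Taylor expansion to return to the
queue, and a pathwise study of the tracking policy through strong
approximations. The Taylor expansion method was developed further in
\cite{HG,BGH}, but we know of no other proof of the theorem.

No diffusion appears in the statement of that theorem, and one may ask whether
the proof needs one. We show that it does not. We let the policy track the
index rule given by the Bellman equation of the preemptive queue. There is then
no approximation error, and only the cost of not preempting remains. That cost
is bounded by a single drift inequality, which requires no pointwise estimate
of the second differences of the value function. The resulting gap is $O(1)$,
so the theorem of \cite{AG} holds with $k=0$. An example shows that this order
is sharp.

Several ingredients come from earlier work. From \cite{AG} we take the model,
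the tracking policies, the expression of the gap as an integrated Bellman
residual, and the observation that a queue above its target receives more than
its share of the capacity. Our moment bound is a version of Lemma~3 of
\cite{AMR}. Starting from the equation of the Markov chain, and not that of the
diffusion, is the prelimit approach of Braverman \cite{Brav} in performance
analysis. Index rules formed from differences of a value function are standard
(see, e.g., \cite{DGS}), as is bounding such differences by value iteration
\cite{Koole}. Controlling a quadratic variation by the drift of a square is the
classical energy estimate, familiar from backward stochastic differential
equations \cite{PP}. What we add is the Lyapunov function (\ref{eq:F}) and its
drift inequality. The proof invokes no result from these papers. Its only
outside tools are Dynkin's formula and the Burkholder--Davis--Gundy inequality.

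\subsection*{Organization of the paper}
The model and the main result are in Section~\ref{sec:model}.
Section~\ref{sec:bellman} solves the preemptive problem, and
Section~\ref{sec:tracking} establishes the drift inequality for the tracking
policy. The main result is deduced in Section~\ref{sec:main}, and
Section~\ref{sec:conc} comments on its scope. The Appendix proves the moment
bound and the sharpness of the result.

\section{Problem formulation}\label{sec:model}

The model is that of \cite{AG}. There are $n$ identical servers and a set
$\I=\{1,\ldots,I\}$ of job classes. Class $i$ has Poisson arrivals of rate
$\lambda_i$ and exponential service times of rate $\mu_i>0$, all independent.
A waiting class-$i$ job costs $c_i>0$ per unit time, and costs are discounted
at rate $\gamma>0$. We write $e$ for the vector of ones, $e_i$ for the $i$th
unit vector and $|\cdot|$ for the $\ell^1$ norm. Dependence on $n$ is
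suppressed except in the main statements.

\subsection*{Heavy-traffic scaling}
The arrival rates are $\lambda_i=a_i\lambda$, where the $a_i>0$ are fixed and
sum to one. The total rate $\lambda$ is determined by
\[
n=R+\beta\sqrt R,\qquad R=\sum_i\lambda_i/\mu_i,
\]
for a fixed $\beta\in\bbR$. The load fractions $\nu_i=\lambda_i/(\mu_iR)$ are
positive, sum to one and do not depend on $n$.

Throughout, $C$ and $\epsilon$ are positive constants that depend only on
$(a_i,\mu_i,c_i;i\in\I)$, $\beta$ and $\gamma$, and may change between
occurrences. Since $R/n$ is bounded above and away from zero,
\begin{equation}\label{eq:scaling}
\epsilon n\le\lambda_i\le Cn,\qquad |\lambda_i-\mu_i\nu_in|\le C\sqrt n .
\end{equation}

\subsection{System dynamics}
Let $X_i$, $Z_i$ and $Q_i=X_i-Z_i$ be the numbers of class-$i$ jobs in the
system, in service and in queue. When $X=x$, the feasible allocations of the
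servers are
\[
\mZ(x)=\{z\in\bbZ_+^I: z\le x,\ e\cdot z\le n\}.
\]
For $x\in\bbZ_+^I$ put
\[
y(x)=(e\cdot x-n)^+,\qquad r(x)=1+\frac{|x-\nu n|}{\sqrt n}.
\]
Every $z\in\mZ(x)$ satisfies $|x-z|\ge y(x)$, and $z$ is \emph{work conserving}
if equality holds. The states compatible with work conservation form the set
\[
\mX=\{(x,q)\in\bbZ_+^{2I}: q\le x,\ e\cdot q=y(x)\}.
\]
For $(x,q)\in\mX$ and $z=x-q$ we have $|z-\nu n|\le|x-\nu n|+y(x)$ and
$y(x)\le|x-\nu n|$. Hence, by (\ref{eq:scaling}),
\begin{equation}\label{eq:rates}
y(x)+1\le\sqrt n\,r(x),\qquad |\mu_kz_k-\lambda_k|\le C\sqrt n\,r(x),
\quad k\in\I.
\end{equation}

\begin{defin}\label{def:adm}
An \emph{admissible control} with initial state $x$ is a progressively
measurable process $Z$, on some filtered probability space, with
$Z(t)\in\mZ(X(t))$ for all $t$. Here $X_i=x_i+N_i^a-N_i^d$, and
$(N_i^a,N_i^d;i\in\I)$ are adapted counting processes without common jumps such
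that $N_i^a(t)-\lambda_it$ and $N_i^d(t)-\mu_i\int_0^tZ_i(s)\,ds$ are
martingales.
\end{defin}

This is the martingale form of nonanticipativity. It allows preemption,
randomization and idling. For a process $\xi$, write
\[
\av{\xi}=\Ex\int_0^\infty e^{-\gamma t}\xi(t)\,dt .
\]
The cost of a control is $\av{c\cdot Q}$, and $V^n(x)$ is the infimum of this
cost over admissible controls with initial state $x$. The value function
$V^n(x,q)$ of \cite{AG} is the infimum over work-conserving nonanticipating
controls, described there by the queue ratios. Thus $V^n(x)\le V^n(x,q)$.

For $f:\bbZ_+^I\to\bbR$ and $0\le z\le x$, let
\[
A_zf(x)=\sum_k\lambda_k[f(x+e_k)-f(x)]+\sum_k\mu_kz_k[f(x-e_k)-f(x)],
\]
where terms with $z_k=0$ are omitted. Under an admissible control $X$ has unit
jumps at total rate at most $Cn$. Dynkin's formula therefore gives, for $f$ of
polynomial growth,
\begin{equation}\label{eq:dynkin}
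\av{A_Zf(X)}=\gamma\av{f(X)}-f(x).
\end{equation}

Let $\mathcal U=\{u\in\bbR_+^I:e\cdot u=1\}$. The following policies were
introduced in Definition~2.1 of \cite{AG}.

\begin{defin}\label{def:track}
For $h:\bbR^I\to\mathcal U$, the \emph{$h$-tracking policy} never interrupts a
service and never idles a server while a job waits. If a service ends when the
state is $(x,q)$ with $q\ne0$, let
\[
\mK=\{k\in\I:q_k>h_k(x-\nu n)\,y(x)\}.
\]
The freed server takes a job of class $i\in\mK$ with probability
$\lambda_i/\sum_{k\in\mK}\lambda_k$. If $\mK$ is empty, it takes a job from the
nonempty queue of lowest index.
\end{defin}

Under this policy $(X,Q)$ is a Markov chain on $\mX$, and $Z=X-Q$ is
admissible. Let $J^n(x,q,h)$ be its cost from the initial state $(x,q)$. Our
main result is the following.

\begin{theorem}\label{thm:main}
There are tracking functions $h^n$ and a constant $C$ such that, for all
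$n\ge1$ and all $(x,q)\in\mX$,
\[
J^n(x,q,h^n)\le V^n(x)+C\Bigl(1+\frac{|x-\nu n|}{\sqrt n}\Bigr)^6 .
\]
\end{theorem}

In particular, for initial states with $|x^n-\nu n|\le M\sqrt n$,
\[
J^n(x^n,q^n,h^n)\le V^n(x^n,q^n)+C(1+M)^6 .
\]
This is Theorem~2.1 of \cite{AG}, with a constant in place of $C\log^kn$. The
constant cannot be replaced by $o(1)$, as the next result shows.

\begin{prop}\label{prop:sharp}
Let $I=2$, $\mu_1=\mu_2=\mu$ and $c_1>c_2$. There are initial states
$(x^n,q^n)$ with $|x^n-\nu n|\le C\sqrt n$ such that, for any tracking
functions $h^n$,
\[
\liminf_{n\to\infty}\,[J^n(x^n,q^n,h^n)-V^n(x^n)]\ge\frac{c_1-c_2}{2\mu}.
\]
\end{prop}

\subsection{Toward a Lyapunov function}
This subsection is motivation and is not used in the proofs. The preemptive
problem assigns to each class an effective holding cost $m_i(x)$, and it is
best to keep the queue in the class for which this cost is smallest. A policy
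that cannot preempt loses at rate $\sum_iq_ig_i$, where $g_i=m_i-\min_km_k$.
While $g_i>0$, the tracking policy drains queue $i$ at a rate of order $n$. The
loss during draining is then about $q_i^2g_i/n$, which is of order one.

It is natural to seek an upper bound on the drift of $q_i^2g_i/n$. The obstacle
is that $g_i$ has a convex kink where the cheapest class changes, and the kink
produces a large positive drift. We seek instead a \emph{lower} bound on the
drift of $(y^2-q_i^2)g_i/n$. Since $y^2-q_i^2\ge0$, the kink now has the
favorable sign and can be discarded. The remaining errors are linear in the
increments of $m$. Adding $\sum_im_i^2$ absorbs them, because its drift
contains the squares of those increments.

\section{Solution to the preemptive control problem}\label{sec:bellman}

For $v:\bbZ_+^I\to\bbR$, let $\Delta_iv(x)=v(x)-v(x-e_i)$ if $x_i\ge1$, and
$\Delta_iv(x)=0$ otherwise. Define
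\[
Hv(x)=\min_{z\in\mZ(x)}\{c\cdot(x-z)+A_zv(x)\}.
\]
The expression being minimized can be written as
\begin{equation}\label{eq:linear}
c\cdot(x-z)+A_zv(x)=A_xv(x)+\sum_k(x_k-z_k)\bigl(c_k+\mu_k\Delta_kv(x)\bigr).
\end{equation}

\begin{theorem}\label{thm:bellman}
The Bellman equation $\gamma\phi=H\phi$ has a solution
$\phi:\bbZ_+^I\to\bbR_+$ with
\begin{equation}\label{eq:grad}
0\le\Delta_i\phi\le c_i/\gamma,\qquad i\in\I .
\end{equation}
\end{theorem}

Given this solution, set
\[
m_i=c_i+\mu_i\Delta_i\phi,\qquad g_i=m_i-\min_km_k .
\]
By (\ref{eq:grad}), $0<m_i\le C$ and $0\le g_i\le C$. Let $j(x)$ be the lowest
index that minimizes $m_k(x)$. Our tracking function is
\begin{equation}\label{eq:h}
h^n(x-\nu n)=e_{j(x)},\qquad x\in\bbZ_+^I,
\end{equation}
with $h^n=e_1$ at all other points of $\bbR^I$. The following verification
result reduces Theorem~\ref{thm:main} to a bound on $\av{Q\cdot g(X)}$.

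\begin{theorem}\label{thm:verif}
Every work-conserving admissible control with initial state $x$ satisfies
\[
\av{c\cdot Q}\le V^n(x)+\av{Q\cdot g(X)} .
\]
\end{theorem}

Theorem~\ref{thm:bellman} rests on a comparison of neighboring states, which
will be used again in Section~\ref{sec:tracking}.

\begin{lem}\label{lem:compare}
Let $v$ be nondecreasing in each coordinate and let $x_i\ge1$. There are
$z',z''\in\mZ(x-e_i)$ with $|x-z'|\le y(x)+1$ and $|x-z''|\le y(x)+1$ such that
\begin{equation}\label{eq:compare}
A_{z''}\Delta_iv(x)-\mu_i\Delta_iv(x)\le\Delta_iHv(x)\le c_i+A_{z'}\Delta_iv(x).
\end{equation}
\end{lem}

\subsection*{Proof of Lemma \ref{lem:compare}}
The coefficients $c_k+\mu_k\Delta_kv$ in (\ref{eq:linear}) are positive, so
every minimizer in $Hv$ is work conserving. This gives the stated bounds on
$|x-z'|$ and $|x-z''|$ for the choices made below. Note also that each
$z\in\mZ(x-e_i)$ belongs to $\mZ(x)$ and satisfies
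$A_zv(x)-A_zv(x-e_i)=A_z\Delta_iv(x)$.

Let $z'$ be a minimizer at $x-e_i$. Using it at $x$ gives the upper bound in
(\ref{eq:compare}).

For the lower bound, let $z$ be a minimizer at $x$. If $z_i<x_i$, then $z''=z$
is feasible at $x-e_i$, and using it there gives
$\Delta_iHv(x)\ge c_i+A_{z''}\Delta_iv(x)$. If $z_i=x_i$, take $z''=z-e_i$. Then
\begin{align*}
Hv(x)&=c\cdot(x-z)+A_{z''}v(x)-\mu_i\Delta_iv(x),\\
Hv(x-e_i)&\le c\cdot(x-z)+A_{z''}v(x-e_i),
\end{align*}
and we subtract. \qed

\subsection*{Proof of Theorem \ref{thm:bellman}}
Let $\Lambda=\lambda+(n+1)\max_k\mu_k$ and
$Tv=(\Lambda v+Hv)/(\Lambda+\gamma)$. For $z\in\mZ(x)$, both
$(\Lambda+A_z)f(x)$ and $(\Lambda-\mu_i+A_z)f(x)$ are combinations of values of
$f$ with nonnegative coefficients. In particular $T$ is monotone. If $v$
satisfies (\ref{eq:grad}) and $x_i\ge1$, Lemma~\ref{lem:compare} gives
\[
0\le(\Lambda-\mu_i+A_{z''})\Delta_iv(x)\le(\Lambda+\gamma)\Delta_iTv(x)
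\le c_i+(\Lambda+A_{z'})\Delta_iv(x)\le c_i+\Lambda c_i/\gamma ,
\]
so $Tv$ satisfies (\ref{eq:grad}) as well.

The iterates $v_l=T^l0$ therefore satisfy (\ref{eq:grad}), and they increase in
$l$ because $T0\ge0$. With $K=\sum_k\lambda_kc_k/\gamma$ we have
$Hv_l(0)=\sum_k\lambda_k\Delta_kv_l(e_k)\le K$. By induction
$v_l(0)\le K/\gamma$, and hence $v_l(x)\le(K+c\cdot x)/\gamma$. The pointwise
limit $\phi$ is thus finite and satisfies (\ref{eq:grad}). Since $Tv(x)$ is a
continuous function of finitely many values of $v$, we get $T\phi=\phi$, which
is the Bellman equation. \qed

\subsection*{Proof of Theorem \ref{thm:verif}}
For $z\in\mZ(x)$ let $\psi(x,z)=c\cdot(x-z)+A_z\phi(x)-\gamma\phi(x)$, which is
nonnegative by the Bellman equation. By (\ref{eq:dynkin}), every admissible
control satisfies
\[
\av{c\cdot Q}=\phi(x)+\av{\psi(X,Z)} .
\]
In particular $\phi(x)\le V^n(x)$. Now let $(x,q)\in\mX$ and let $z^*$ attain
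the minimum in $H\phi(x)$. By (\ref{eq:linear}) and
$|x-z^*|\ge y(x)=e\cdot q$,
\[
\psi(x,x-q)=q\cdot m(x)-(x-z^*)\cdot m(x)
\le q\cdot m(x)-y(x)\min_km_k(x)=q\cdot g(x).
\]
Substituting this in the previous display proves the theorem. \qed

\section{The performance analysis of tracking policies}\label{sec:tracking}

Consider the chain $(X,Q)$ under the tracking function (\ref{eq:h}), and let
$\rho(s,s')$ be its transition rates. For functions $f,\tilde f$ on $\mX$, put
\begin{align*}
\mA f(s)&=\sum_{s'}\rho(s,s')[f(s')-f(s)],\\
\Gamma(f,\tilde f)(s)&=\sum_{s'}\rho(s,s')[f(s')-f(s)][\tilde f(s')-\tilde f(s)],
\end{align*}
so that
\begin{equation}\label{eq:product}
\mA(f\tilde f)=f\,\mA\tilde f+\tilde f\,\mA f+\Gamma(f,\tilde f).
\end{equation}
The total jump rate is at most $Cn$. A jump changes $x$ by some $\pm e_k$, and
changes $y$ and each $q_i$ by at most one. If $f$ depends on $x$ only, then
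$\mA f(x,q)=A_{x-q}f(x)$. Our Lyapunov function is
\begin{equation}\label{eq:F}
F=\sum_{i\in\I}\bigl(w_ig_i+m_i^2\bigr),\qquad\text{where}\quad
w_i(x,q)=\frac{y(x)^2-q_i^2}{n}.
\end{equation}
Since $0\le q_i\le y\le\sqrt n\,r$, we have $0\le w_i\le r^2$ and
$0\le F\le Cr^2$.

\begin{theorem}\label{thm:drift}
For all $n\ge1$ and $(x,q)\in\mX$,
\[
\mA F(x,q)\ge\epsilon\,q\cdot g(x)-Cr(x)^6 .
\]
\end{theorem}

\subsection*{Proof of Theorem \ref{thm:drift}}
Fix $(x,q)\in\mX$ and write $z=x-q$ and $j=j(x)$. Functions are evaluated at
this state unless indicated otherwise. We measure the increments of $m$ by
\[
\delta=\sqrt n\,\max\{|m_i(x')-m_i(x)|:\ i\in\I,\ x'\in\bbZ_+^I,\ |x'-x|=1\}.
\]
The only bound on $\delta$ that we need is $\delta\le C\sqrt n$, which holds
because $m$ is bounded. We show that, for $i\in\I$,
\begin{align}
|\mA m_i|&\le C(1+r\delta),\label{eq:one}\\
\mA\Bigl(\sum_km_k^2\Bigr)&\ge\epsilon\delta^2-C(1+r\delta),\label{eq:two}\\
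\mA w_i&\ge\epsilon q_i-Cr^2\qquad\text{if }i\ne j,\label{eq:three}
\end{align}
and then combine these estimates.

\medskip\noindent\emph{Proof of} (\ref{eq:one}).
If $x_i=0$, then $r\ge\nu_i\sqrt n$, and so
$|\mA m_i|\le Cn\,\delta/\sqrt n\le Cr\delta$. If $x_i\ge1$, apply
Lemma~\ref{lem:compare} to $\phi$. Since $\Delta_iH\phi=\gamma\Delta_i\phi$ and
$\Delta_i\phi$ is bounded, we obtain
\[
A_{z'}m_i\ge-C,\qquad A_{z''}m_i\le C .
\]
Both $z'$ and $z''$ are within distance $2y+1\le2\sqrt n\,r$ of $z$. Replacing
either of them by $z$ changes the left-hand side by at most
$C\sqrt n\,r\cdot\delta/\sqrt n=Cr\delta$. As $\mA m_i=A_zm_i$, this gives
(\ref{eq:one}).

\medskip\noindent\emph{Proof of} (\ref{eq:two}).
Let the maximum defining $\delta$ be attained at $x'=x\pm e_l$. The process $X$
jumps to $x'$ at rate $\lambda_l$ or $\mu_lz_l$. By (\ref{eq:scaling}) and
(\ref{eq:rates}), this rate is at least $\epsilon n-C\sqrt n\,r$. Keeping only
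this jump and using $\delta\le C\sqrt n$,
\[
\sum_k\Gamma(m_k,m_k)\ge(\epsilon n-C\sqrt n\,r)\frac{\delta^2}{n}
\ge\epsilon\delta^2-Cr\delta .
\]
Now (\ref{eq:two}) follows from (\ref{eq:one}), the boundedness of $m$, and the
identity $\mA(m_k^2)=2m_k\mA m_k+\Gamma(m_k,m_k)$.

\medskip\noindent\emph{Proof of} (\ref{eq:three}).
Let $d=\sum_k\mu_kz_k$ be the rate of service completions. By (\ref{eq:rates}),
$|\lambda-d|\le C\sqrt n\,r$. If $y>0$, then $\mA y=\lambda-d$. So, whether or
not $y>0$,
\[
\mA(y^2)\ge2y\,\mA y\ge-Cnr^2 .
\]
Suppose that $q_i>0$, so that all servers are busy. By (\ref{eq:h}), the set in
Definition~\ref{def:track} is $\mK=\{k\ne j:q_k>0\}$. It contains $i$ but not
$j$. A freed server therefore takes a class-$i$ job with probability
$p\ge a_i/(1-a_j)\ge a_i+a_ia_j$, and
\[
\mA q_i=a_i\lambda-pd=(a_i-p)\lambda+p(\lambda-d)\le-\epsilon n+C\sqrt n\,r .
\]
So, whether or not $q_i>0$,
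\[
\mA(q_i^2)\le2q_i\,\mA q_i+Cn\le-\epsilon nq_i+Cnr^2 .
\]
Subtracting this from the bound on $\mA(y^2)$ and dividing by $n$ gives
(\ref{eq:three}).

\medskip\noindent\emph{Combining the estimates.}
We bound the three terms in the expansion (\ref{eq:product}) of $\mA(w_ig_i)$.
First, $g_j(x)=0$ and $0\le g_i\le C$, so (\ref{eq:three}) gives, for every $i$,
\[
g_i\,\mA w_i\ge\epsilon q_ig_i-Cr^2 .
\]
Second, with the index $j$ held fixed, $g_i\ge m_i-m_j$ at every state, and
equality holds at $x$. Hence $\mA g_i\ge\mA m_i-\mA m_j$ at $(x,q)$. By
(\ref{eq:one}) and $0\le w_i\le r^2$,
\[
w_i\,\mA g_i\ge-Cr^2(1+r\delta).
\]
Third, a jump changes $w_i$ by at most $(4y+2)/n\le4r/\sqrt n$ and $g_i$ by at
most $2\delta/\sqrt n$, so
\[
|\Gamma(w_i,g_i)|\le Cr\delta .
\]
Summing over $i$, adding (\ref{eq:two}) and using $r\ge1$, we arrive at
\[
\mA F\ge\epsilon\,q\cdot g+\epsilon\delta^2-Cr^3\delta-Cr^2 .
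\]
Since $\epsilon\delta^2-Cr^3\delta\ge-C^2r^6/(4\epsilon)$, the theorem
follows. \qed

\begin{rem}
Draining a queue of size $\sqrt n$ takes a time of order $n^{-1/2}$. In that
time $X$ makes order $\sqrt n$ jumps and fluctuates by order $n^{1/4}$. The
tracking analysis in the Appendix of \cite{AG} uses a bound of order $\log n$
on the increments of $X$ over such intervals, which for this reason does not
appear to hold as stated. The proof above uses no pathwise bound on increments.
\end{rem}

\section{Proof of the main result}\label{sec:main}

It remains to integrate the drift inequality. For this we need the following
moment bound, whose proof is in the Appendix.

\begin{lem}\label{lem:moment}
Every work-conserving admissible control with initial state $x$ satisfies
$\av{r(X)^6}\le Cr(x)^6$.
\end{lem}

\subsection*{Proof of Theorem \ref{thm:main}}
Run the tracking policy given by (\ref{eq:h}) from $(x,q)\in\mX$. The chain
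$(X,Q)$ has bounded rates and bounded jumps, and $0\le F\le Cr^2$. Dynkin's
formula thus gives
\[
\av{\mA F(X,Q)}=\gamma\av{F(X,Q)}-F(x,q)\le C\av{r(X)^2}.
\]
By Theorem~\ref{thm:drift} and Lemma~\ref{lem:moment},
\[
\epsilon\av{Q\cdot g(X)}\le\av{\mA F(X,Q)}+C\av{r(X)^6}\le Cr(x)^6 .
\]
Theorem~\ref{thm:verif} now yields $J^n(x,q,h^n)\le V^n(x)+Cr(x)^6$. \qed

\section{Concluding remarks}\label{sec:conc}

In this model, forbidding preemption costs at most a constant, and a tracking
policy achieves that bound. The proof uses the scaling only through
(\ref{eq:scaling}). It therefore covers any arrival rates that satisfy those
bounds, with $a_i$ read as $\lambda_i/\lambda$.

Theorem~2.1 of \cite{AG} asserts that good tracking functions exist, and this
is the statement that we have proved and sharpened. Our tracking functions come
from the Bellman equation of the preemptive queue, whereas those of \cite{AG}
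come from Brownian control problems. We make no claim about the gap of the
latter. It would be interesting to know whether it too is bounded, and whether
the Lyapunov function (\ref{eq:F}) can be adapted to abandonment, convex costs
or several server pools.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:moment}}
Let $\check X=X-\nu n$, and let $W_i$ be the first martingale in
Definition~\ref{def:adm} minus the second. Then
\[
\check X_i(t)=B_i(t)-\mu_i\int_0^t(Z_i(s)-\nu_in)\,ds,\qquad
B_i(t)=\check X_i(0)+(\lambda_i-\mu_i\nu_in)t+W_i(t).
\]
Put $b(t)=\sup_{s\le t}|B(s)|$. We first bound $\check X$ in terms of $b$.

Since $Z_i\le X_i$, the integrand above is negative whenever $\check X_i$ is.
If $\check X_i<0$ throughout $[0,t]$, then $\check X_i(t)\ge B_i(t)$. If
$\check X_i(t)<0$ and $\sigma\le t$ is the last time that $\check X_i$ jumped
from $[0,\infty)$ into $(-\infty,0)$, then
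$\check X_i(t)\ge B_i(t)-B_i(\sigma-)$. In all cases,
\[
\check X_i(t)\ge-2b(t),\qquad i\in\I,\ t\ge0 .
\]
By work conservation, the number of idle servers at a time $s\le t$ is
$n-e\cdot Z(s)=(e\cdot\check X(s))^-\le2Ib(t)$. Hence
\[
\sum_i\frac{\check X_i(t)}{\mu_i}
=\sum_i\frac{B_i(t)}{\mu_i}+\int_0^t(n-e\cdot Z(s))\,ds\le C(1+t)b(t).
\]
The last two displays together give $|\check X(t)|\le C(1+t)b(t)$.

The Burkholder--Davis--Gundy inequality \cite[Chapter IV]{Protter} states that
a right-continuous martingale $W$ with $W(0)=0$ and quadratic variation $[W]$
satisfies $\Ex\sup_{s\le t}|W(s)|^6\le C\,\Ex([W]_t^3)$. Here
$[W_i]=N_i^a+N_i^d$ is a counting process of intensity at most $Cn$. Its value
at $t$ is stochastically dominated by a Poisson variable with mean $Cnt$, so
$\Ex([W_i]_t^3)\le C(1+nt)^3$. With (\ref{eq:scaling}) this gives
$\Ex\,b(t)^6\le Cn^3r(x)^6(1+t)^6$. Consequently
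$\Ex\,r(X(t))^6\le Cr(x)^6(1+t)^{12}$, and we integrate against
$e^{-\gamma t}$. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}}
Take $q^n=(\lceil\sqrt n\,\rceil,0)$ and
$x^n=q^n+(\lfloor\nu_1n\rfloor,\,n-\lfloor\nu_1n\rfloor)$. We compare the
tracking policy with preemptive priority to class~1, which is work conserving.
Under either policy $e\cdot X$ is the same $M/M/n$ birth--death chain, and the
cost is $c_2\av{y(X)}+(c_1-c_2)\av{Q_1}$. It thus suffices to compare the
values of $\av{Q_1}$.

Under preemptive priority,
\[
Q_1=(\check X_1-\nu_2n)^+\le\frac{|\check X|^3}{(\nu_2n)^2}
\le\frac{Cr(X)^3}{\sqrt n},
\]
so $\av{Q_1}\to0$ by Lemma~\ref{lem:moment}. Under a tracking policy, a job
leaves the queue only at a service completion, and completions occur at rate at
most $\mu n$. Hence $\Ex\,Q_1(t)\ge\sqrt n-\mu nt$. Integrating up to
$t_n=1/(\mu\sqrt n)$ gives $\av{Q_1}\ge e^{-\gamma t_n}/(2\mu)$, and
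$t_n\to0$. \qed

\end{document}
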